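\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs,cite}

\newcommand{\KL}[2]{\mathrm{D}(#1\Vert #2)}
\newcommand{\Ren}{\mathrm{D}_{\frac{\alpha}{1+\alpha}}(P_0\Vert P_1)}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cl}[1]{\mathrm{cl}(#1)}
\newcommand{\bP}{\bm P}
\newcommand{\bQ}{\bm Q}
\newcommand{\bR}{\bm R}
\newcommand{\hP}{\hat{\bm P}}
\newcommand{\hQ}{\hat{\bm Q}}
\newcommand{\fx}{\mathsf{f}}
\newcommand{\sq}{\mathsf{s}}
\newcommand{\sP}{\mathscr P}
\newcommand{\sD}{\mathscr D}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Peps}{\mathcal P_\varepsilon}
\newcommand{\Deps}{\mathcal D_\varepsilon}
\newcommand{\fullseq}{\textsf{Fully-Sequential}}
\newcommand{\semione}{\textsf{Semi-Sequential-1}}
\newcommand{\semitwo}{\textsf{Semi-Sequential-2}}
\newcommand{\eseq}{e^*_{1,\mathsf{seq}}}

\newtheorem{theorem}{Theorem}
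\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{A Short Proof of the Optimal Error Exponents\\ in Sequential Universal Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In universal binary classification, two unknown distributions $P_0$ and $P_1$ are represented only by training sequences. Li and Wang determined the optimal type-II error exponent when the testing sequence, the training sequences, or all of them are observed sequentially, under a universal bound on the expected stopping time and a prescribed type-I error exponent $\lambda(P_0,P_1)$. In this work, a short and self-contained proof of their characterization is given. For the converse, one change of measure replaces three separate arguments. For achievability, the roles of the two hypotheses are exchanged: the test uses the converse bound as its threshold, so it attains that bound by construction, and the type-I constraint follows from the definition of the bound and a local perturbation. No limit of optimization problems has to be evaluated. The proof requires no regularity of $\lambda$ in the fully sequential setup and only lower semicontinuity in the semi-sequential ones. It also settles a setup that Li and Wang left open.
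\end{abstract}

\section{Introduction}\label{sec:intro}
A decision maker who may choose when to stop sampling can be much more reliable than one who may not. For two known distributions, a fixed-length test must trade one error exponent against the other \cite{Blahut}, whereas Wald's sequential test attains the largest values of both at once \cite{Wald,WaldWolfowitz}. In universal classification, the distributions $P_0$ and $P_1$ are unknown, and a training sequence from each is given instead. In the framework of Ziv \cite{Ziv} and Gutman \cite{Gutman}, as extended by Levitan and Merhav \cite{LM}, one requires a type-I error exponent of at least $\lambda(P_0,P_1)$ for every pair and asks for the best type-II error exponent.

Li and Wang \cite{LW} solved the sequential version of this problem. When all three sequences are sequential, the answer is the minimum of a R\'enyi divergence and a term $\kappa$ that depends on $\lambda$. A third term enters the minimum when the training sequences have fixed lengths ($\mu$) or when the testing sequence does ($\nu$). Their converse treats the terms separately: the R\'enyi divergence by data processing and Wald's identity, $\kappa$ by conditioning on a type class, and $\mu$ and $\nu$ by a reduction to the fixed-length theorem of \cite{LM}. For achievability, they design a test around the type-I constraint and compute its type-II exponent as a limit of optimization problems. Further arguments then match this limit with the converse and, in the fully sequential setup, remove a continuity assumption on $\lambda$. Can all the terms be obtained at once, with no limit to identify?

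Our main contribution is a proof that does so. As in \cite{LW}, we pass to a composite testing problem for tuples of distributions. The proof has two parts.
\begin{itemize}
\item \emph{Converse.} Run the test on data drawn from a third tuple $\bQ$. Whatever it outputs is an error under either the null tuple $\bP_0$ or the alternative tuple $\bP_1$. This bounds the two error probabilities from below, provided that the likelihood ratios of $\bQ$ to $\bP_0$ and $\bP_1$ are under control when the test stops. They are if the stopping constraint applies to $\bQ$, or if the three tuples agree on the sequential coordinates. These two cases give all the terms.
\item \emph{Achievability.} Each tuple $\bP$ receives a score $J_n(\bP)$ that, under $\bP$, reaches $r$ with probability at most $2^{-nr+o(n)}$. The test outputs $1$ if some alternative $\bP_1$ scores below the converse bound $e_1^*(\bP_1)$. Its type-II exponent is then immediate. What remains is the type-I constraint, which can be checked at one fixed $\bP_0$ with an arbitrarily small loss.
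\end{itemize}
This proves the main results of Li and Wang \cite[Theorems~1--3]{LW} in full, under a weaker assumption on $\lambda$. The same two tools also give their bounds for general composite hypotheses \cite[Propositions~1--3]{LW}.

\subsection{Related works}
Sequential classification with fixed-length training sequences was studied by Haghifam \emph{et al.} \cite{HTK}. Hsu \emph{et al.} \cite{HLW} introduced the universality constraint on the expected stopping time and found the R\'enyi exponent in the fully sequential setup. Their approach has since been carried over to outlier testing \cite{DiaoZhou} and sequence matching \cite{ZWWW}. These works do not prescribe a type-I exponent $\lambda$, and the terms $\kappa,\mu,\nu$ do not arise in them. The closest work is \cite{LW} itself, and we know of no later proof of its theorems.

Several ingredients below are borrowed. From \cite{LW} we take the formulation, the exponent formulas, the reduction to composite testing, the use of Markov's inequality under a third tuple, and the idea of stopping at time $n-1$ on typical data and at time $n^2$ otherwise. Two-phase tests appear earlier in \cite{LalithaJavidi,ZDB}. Changing measure to a third distribution is classical, both for fixed-length tests \cite{Blahut} and for sequential ones \cite{Hoeffding60,Lai}. Comparing an empirical divergence with a distribution-dependent threshold is the rule of \cite{LM}, which extends Hoeffding's test \cite{Hoeffding65}. What we add is that one change of measure yields the entire converse, and that applying the threshold rule to the \emph{alternative}, with threshold $e_1^*$, removes the need to match two bounds.

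\subsection{Organization}
Section~\ref{sec:formulation} sets up the two problems. Section~\ref{sec:general} states the results for composite hypotheses, and Section~\ref{sec:main} deduces the classification theorems. The converse is proved in Section~\ref{sec:converse} and achievability in Section~\ref{sec:achievability}. Section~\ref{sec:discussion} compares the proof with that of \cite{LW} and treats the remaining setups, and Section~\ref{sec:conclusion} concludes. The Appendix, which the main theorems do not use, recovers the general achievability bound of \cite{LW}.

\subsection{Notation}
All logarithms have base $2$, and $\inf\emptyset=\infty$. We write $\mathcal P(\mathcal X)$ for the probability simplex on a finite set $\mathcal X$, $\KL{Q}{P}$ for the KL divergence, and $\cl{\cdot}$ for closure. For a vector or a tuple of vectors, $\norm{\cdot}$ is the largest absolute value of an entry, taken to be $0$ for the empty tuple.

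\section{Problem Formulation}\label{sec:formulation}
\subsection{Binary Classification}
Fix a finite alphabet $\mathcal X$ and constants $\alpha,\beta,\varepsilon>0$. Let
\[
\Peps=\{P\in\mathcal P(\mathcal X): P(x)\ge\varepsilon\ \text{for all }x\},\qquad
\Deps=\{(P_0,P_1)\in\Peps^2: P_0\neq P_1\}.
\]
The pair $(P_0,P_1)\in\Deps$ and the ground truth $\theta\in\{0,1\}$ are unknown. There are three independent i.i.d.\ sequences: a testing sequence $X$ drawn from $P_\theta$ and training sequences $T_0,T_1$ drawn from $P_0,P_1$. Their sampling rates are $1,\alpha,\beta$, respectively.

The problem has an index $n\in\mathbb N$. At time $k\in\mathbb N$, a \emph{sequential} sequence of rate $a$ has revealed $\lceil ak\rceil$ samples, while a \emph{fixed-length} one has revealed $\lceil an\rceil$ samples regardless of $k$. Three setups are considered:
\begin{itemize}
\item \fullseq: $X$, $T_0$ and $T_1$ are sequential.
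\item \semione: only $X$ is sequential.
\item \semitwo: only $T_0$ and $T_1$ are sequential.
\end{itemize}
Let $\mathcal F_k$ be the $\sigma$-field generated by the samples revealed by time $k$. A test $\Phi_n$ consists of a stopping time $\tau_n$ for $(\mathcal F_k)$ and an $\mathcal F_{\tau_n}$-measurable output $\hat\theta\in\{0,1\}$. Write $\pi_\theta(\Phi_n|P_0,P_1)$ for the probability that $\hat\theta\ne\theta$ under ground truth $\theta$, and set
\[
e_\theta(P_0,P_1)=\liminf_{n\to\infty}-\tfrac1n\log\pi_\theta(\Phi_n|P_0,P_1).
\]
Given $\lambda:\Deps\to(0,\infty)$, we call $\{\Phi_n\}$ \emph{admissible} if two universality constraints hold for every $(P_0,P_1)\in\Deps$:
\begin{itemize}
\item the expectation of $\tau_n$ is at most $n$, for every $n$ and both values of $\theta$;
\item $e_0(P_0,P_1)\ge\lambda(P_0,P_1)$.
\end{itemize}

\subsection{Composite Hypothesis Testing}
In the general problem there are $s$ independent i.i.d.\ sequences $(X_{i,j})_{j\ge1}$, $1\le i\le s$, with finite alphabets $\mathcal X_i$ and rates $\alpha_i>0$. The first $\ell$ are fixed-length and the others are sequential, where $0\le\ell\le s$. Thus the number $N_i(k)$ of samples of sequence $i$ at time $k$ is $\lceil\alpha_in\rceil$ for $i\le\ell$ and $\lceil\alpha_ik\rceil$ for $i>\ell$.

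Let $\sD=\prod_i\mathcal P(\mathcal X_i)$. For $\bQ=(Q_1,\dots,Q_s)\in\sD$, let $\PP_{\bQ}$ and $\EE_{\bQ}$ denote probability and expectation when sequence $i$ is drawn from $Q_i$. We split $\bQ=(\bQ^\fx,\bQ^\sq)$ into its fixed-length and sequential coordinates, and put
\[
\KL{\bQ}{\bP}=\sum_{i=1}^s\alpha_i\KL{Q_i}{P_i},\qquad
\KL{\bQ^\fx}{\bP^\fx}=\sum_{i=1}^\ell\alpha_i\KL{Q_i}{P_i}.
\]
The two quantities are equal when $\bQ^\sq=\bP^\sq$.

The hypotheses are disjoint nonempty sets $\sP_0,\sP_1\subseteq\sD$ of tuples with full support, and $\sP=\sP_0\cup\sP_1$. Tests, error probabilities $\pi_\theta(\Phi_n|\bP_\theta)$ and exponents $e_\theta(\bP_\theta)$ for $\bP_\theta\in\sP_\theta$ are defined as above. Given $\lambda:\sP_0\to(0,\infty)$, a sequence of tests is admissible if $\EE_{\bP}[\tau_n]\le n$ for all $n$ and all $\bP\in\sP$, and $e_0(\bP_0)\ge\lambda(\bP_0)$ for all $\bP_0\in\sP_0$.

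\section{Results for Composite Hypothesis Testing}\label{sec:general}
We first put the exponent of \cite{LW} in the form that both halves of the proof use.

\begin{definition}[Critical pairs]\label{def:critical}
A pair $(\bQ,\bP_0)\in\sD\times\sP_0$ is \emph{critical} for $\bP_1\in\sP_1$ if $\KL{\bQ}{\bP_0}<\lambda(\bP_0)$ and at least one of the following holds:
\[
\text{(a)}\ \ \bQ\in\sP,\qquad\qquad\text{(b)}\ \ \bQ^\sq=\bP_0^\sq=\bP_1^\sq .
\]
Define
\begin{equation}\label{eq:estar}
e_1^*(\bP_1)=\inf\{\KL{\bQ}{\bP_1}:(\bQ,\bP_0)\text{ is critical for }\bP_1\}.
\end{equation}
\end{definition}

Since $\lambda>0$, the pair $(\bQ,\bQ)$ is critical for every $\bQ\in\sP_0$. In particular, $e_1^*$ is finite. Let $\Gamma_0$ be the set of $\bQ\in\sP_1$ that occur in critical pairs of kind (a), and $\Omega(\bP_1)$ the set of $\bQ$ that occur in critical pairs of kind (b). Then \eqref{eq:estar} is the infimum of $\KL{\bQ}{\bP_1}$ over $\sP_0\cup\Gamma_0\cup\Omega(\bP_1)$, which is the definition in \cite[Proposition~1]{LW}.

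\begin{proposition}[Converse]\label{prop:converse}
Every admissible sequence of tests satisfies $e_1(\bP_1)\le e_1^*(\bP_1)$ for all $\bP_1\in\sP_1$.
\end{proposition}

A long run reveals the sequential coordinates only approximately. For achievability we therefore ask that a null tuple that nearly agrees with an alternative on these coordinates can be perturbed to agree exactly.

\begin{proposition}[Achievability]\label{prop:achievability}
Suppose that for every $\bP_0\in\sP_0$ and $\gamma>0$ there is $\eta>0$ with the following property: whenever $\bP_1\in\sP_1$ and $\norm{\bP_1^\sq-\bP_0^\sq}\le\eta$, some $\bR\in\sP_0$ satisfies
\begin{equation}\label{eq:perturb}
\bR^\sq=\bP_1^\sq,\qquad \norm{\bR-\bP_0}\le\gamma,\qquad \lambda(\bR)\ge\lambda(\bP_0)-\gamma .
\end{equation}
Then one admissible sequence of tests achieves $e_1(\bP_1)=e_1^*(\bP_1)$ for all $\bP_1\in\sP_1$.
\end{proposition}

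These two propositions are all that the classification theorems need. For general composite hypotheses, Li and Wang prove achievability under different conditions; see Proposition~\ref{prop:general} in the Appendix.

\section{Main Results on Universal Classification}\label{sec:main}
The R\'enyi divergence in the theorems is
\[
\Ren=-(1+\alpha)\log Z,\qquad Z=\sum_{x}P_0(x)^{\frac{\alpha}{1+\alpha}}P_1(x)^{\frac1{1+\alpha}}.
\]
For $Q,Q_0,Q_1\in\mathcal P(\mathcal X)$ and a given $(P_0,P_1)\in\Deps$, let
\begin{align*}
g_1(Q,Q_0,Q_1)&=\inf_{(P_0',P_1')\in\Deps}\big(\KL{Q}{P_0'}+\alpha\KL{Q_0}{P_0'}+\beta\KL{Q_1}{P_1'}-\lambda(P_0',P_1')\big),\\
g(Q_0,Q_1)&=\inf_{P_1'\in\Peps\setminus\{P_1\}}\big(\alpha\KL{Q_0}{P_1}+\beta\KL{Q_1}{P_1'}-\lambda(P_1,P_1')\big).
\end{align*}
The other three terms are
\begin{align*}
\kappa(P_0,P_1)&=\inf\{\alpha\KL{Q_0}{P_0}+(1+\beta)\KL{Q_1}{P_1}:(Q_0,Q_1)\in\Deps,\ g_1(Q_1,Q_0,Q_1)<0\},\\
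\mu(P_0,P_1)&=\inf\{\alpha\KL{Q_0}{P_0}+\beta\KL{Q_1}{P_1}:Q_0,Q_1\in\mathcal P(\mathcal X),\ g(Q_0,Q_1)<0\},\\
\nu(P_0,P_1)&=\inf\{\KL{Q}{P_1}:Q\in\mathcal P(\mathcal X),\ \KL{Q}{P_0}<\lambda(P_0,P_1)\}.
\end{align*}
In the following theorems, $\lambda:\Deps\to(0,\infty)$ is arbitrary unless stated otherwise.

\begin{theorem}[\fullseq]\label{thm:full}
Every admissible sequence of \fullseq\ tests satisfies, for all $(P_0,P_1)\in\Deps$,
\[
e_1(P_0,P_1)\le\eseq(P_0,P_1):=\min\big\{\Ren,\ \kappa(P_0,P_1)\big\}.
\]
One admissible sequence attains equality for all $(P_0,P_1)\in\Deps$.
\end{theorem}

\begin{theorem}[\semione]\label{thm:semi1}
Every admissible sequence of \semione\ tests satisfies, for all $(P_0,P_1)\in\Deps$,
\[
e_1(P_0,P_1)\le\min\big\{\Ren,\ \kappa(P_0,P_1),\ \mu(P_0,P_1)\big\}.
\]
If $\lambda$ is lower semicontinuous on $\Deps$, one admissible sequence attains equality for all $(P_0,P_1)\in\Deps$.
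\end{theorem}

\begin{theorem}[\semitwo]\label{thm:semi2}
Every admissible sequence of \semitwo\ tests satisfies, for all $(P_0,P_1)\in\Deps$,
\[
e_1(P_0,P_1)\le\min\big\{\Ren,\ \kappa(P_0,P_1),\ \nu(P_0,P_1)\big\}.
\]
If $\lambda$ is lower semicontinuous on $\Deps$, one admissible sequence attains equality for all $(P_0,P_1)\in\Deps$.
\end{theorem}

These are \cite[Theorems~1--3]{LW}, except that the last two are proved there under the stronger assumption that $\lambda$ extends continuously to $\Peps\times\Peps$.

\subsection{Proof of Theorems~\ref{thm:full}--\ref{thm:semi2}}\label{subsec:specialize}
The position of the fixed-length coordinates plays no role in Section~\ref{sec:general}, so we order the sequences as $(X,T_0,T_1)$ in every setup. Take
\[
\sP_0=\{(P_0,P_0,P_1):(P_0,P_1)\in\Deps\},\qquad
\sP_1=\{(P_1,P_0,P_1):(P_0,P_1)\in\Deps\},
\]
and give the null tuple $(P_0,P_0,P_1)$ the constraint $\lambda(P_0,P_1)$. It suffices to evaluate \eqref{eq:estar} and to verify the condition of Proposition~\ref{prop:achievability}.

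\subsubsection{The exponent}
Fix $\bP_1=(P_1,P_0,P_1)$. For $\bQ=(V,V,W)\in\sP_0$, expanding the logarithms gives
\[
\KL{\bQ}{\bP_1}=\Ren+(1+\alpha)\KL{V}{V^*}+\beta\KL{W}{P_1},
\qquad V^*=Z^{-1}P_0^{\frac{\alpha}{1+\alpha}}P_1^{\frac1{1+\alpha}}.
\]
The AM--GM inequality gives $Z\le1$, so $V^*\in\Peps$. Also $V^*\neq P_1$, because $P_0\ne P_1$. Hence $(V,W)=(V^*,P_1)$ is allowed, and $\sP_0$ contributes the R\'enyi divergence. A tuple $(Q_1,Q_0,Q_1)\in\sP_1$ lies in $\Gamma_0$ exactly when $g_1(Q_1,Q_0,Q_1)<0$, so $\Gamma_0$ contributes $\kappa$.

For kind (b), the tuples $\bQ=(Q,Q_0,Q_1)$, $(P_0',P_0',P_1')\in\sP_0$ and $\bP_1$ must agree on the sequential coordinates.
\begin{itemize}
\item \fullseq: this is impossible, as $\sP_0$ and $\sP_1$ are disjoint.
\item \semione: it means $Q=P_0'=P_1$, with $P_1'\in\Peps\setminus\{P_1\}$ free. The contribution is $\mu$.
\item \semitwo: it means $(Q_0,Q_1)=(P_0',P_1')=(P_0,P_1)$. The contribution is $\nu$.
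\end{itemize}

\subsubsection{The condition}
Now fix $\bP_0=(P_0,P_0,P_1)$ and $\gamma>0$, and let $0<\eta<\frac12\norm{P_0-P_1}$. Suppose that $\bP_1=(P_1',P_0',P_1')\in\sP_1$ satisfies $\norm{\bP_1^\sq-\bP_0^\sq}\le\eta$.
\begin{itemize}
\item \fullseq: the $X$ and $T_1$ coordinates put $P_1'$ within $\eta$ of both $P_0$ and $P_1$, which is impossible. The condition is vacuous, whatever $\lambda$ is.
\item \semione: take $\bR=(P_1',P_1',P_1)$.
\item \semitwo: take $\bR=(P_0',P_0',P_1')$.
\end{itemize}
In the last two cases $\bR^\sq=\bP_1^\sq$ and $\norm{\bR-\bP_0}\le\eta$. The two training coordinates of $\bR$ are therefore distinct, so $\bR\in\sP_0$. By lower semicontinuity of $\lambda$ at $(P_0,P_1)$, \eqref{eq:perturb} holds once $\eta$ is small enough. \hfill$\square$

\begin{remark}
If $\ell=s$, the stopping time is irrelevant, (b) always holds, and \eqref{eq:perturb} holds with $\bR=\bP_0$. So the fixed-length theorem of \cite{LM}, in the form \cite[Theorem~4]{LW}, is also a special case of Propositions~\ref{prop:converse} and~\ref{prop:achievability}.
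\end{remark}

\section{Proof of Proposition~\ref{prop:converse}}\label{sec:converse}
Let $(\bQ,\bP_0)$ be critical for $\bP_1$, and let $r_1>\KL{\bQ}{\bP_1}$. We must show that $e_1(\bP_1)\le r_1$. Choose $c>1$ and $r_0<\lambda(\bP_0)$ such that $c\,\KL{\bQ}{\bP_\theta}<r_\theta$ for $\theta=0,1$. Put $m=\lfloor cn\rfloor$, and let
\[
L_\theta=\prod_{i=1}^s\prod_{j=1}^{N_i(m)}\frac{Q_i(X_{i,j})}{P_{\theta,i}(X_{i,j})}
\]
be the density of $\PP_{\bQ}$ with respect to $\PP_{\bP_\theta}$ on $\mathcal F_m$. Each ratio $N_i(m)/n$ tends to $\alpha_i$ or $c\alpha_i$. By the weak law of large numbers, $\frac1n\log L_\theta$ converges in $\PP_{\bQ}$-probability to a constant that is at most $c\,\KL{\bQ}{\bP_\theta}$. Hence the event
\[
B=\{L_0\le2^{nr_0},\ L_1\le2^{nr_1}\}
\]
has $\PP_{\bQ}$-probability tending to $1$.

Let $A=\{\tau_n\le m\}$ if (a) holds, and $A=\{\tau_n<\infty\}$ otherwise. The events $E_\theta=A\cap B\cap\{\hat\theta\ne\theta\}$, $\theta=0,1$, partition $A\cap B$. We claim that
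\begin{equation}\label{eq:two-facts}
\PP_{\bQ}\{A\}\ge1-1/c\qquad\text{and}\qquad \PP_{\bQ}\{E_\theta\}=\EE_{\bP_\theta}[L_\theta\mathbf 1_{E_\theta}].
\end{equation}
Under (a), the first statement is Markov's inequality, since $\EE_{\bQ}[\tau_n]\le n$. The second holds because $E_\theta\in\mathcal F_m$. Under (b), the sequential samples have the same law under all three tuples, so $L_\theta$ is the density on the whole $\sigma$-field $\sigma(\bigcup_k\mathcal F_k)$. This gives the second statement. It also gives $\PP_{\bQ}\{A\}=1$, because $\tau_n<\infty$ almost surely under $\bP_0$.

By \eqref{eq:two-facts} and the definition of $B$,
\begin{equation}\label{eq:key}
1-1/c-o(1)\le\PP_{\bQ}\{E_0\}+\PP_{\bQ}\{E_1\}
\le2^{nr_0}\pi_0(\Phi_n|\bP_0)+2^{nr_1}\pi_1(\Phi_n|\bP_1).
\end{equation}
The first term on the right tends to $0$, since $r_0<\lambda(\bP_0)\le e_0(\bP_0)$. The second is therefore bounded away from $0$ for large $n$, and $e_1(\bP_1)\le r_1$. \hfill$\square$

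\section{Proof of Proposition~\ref{prop:achievability}}\label{sec:achievability}
\subsection{Proposed Test}
Let $n\ge2$ and $\eta_n=n^{-1/4}$. Write $\hP(k)$ for the tuple of empirical distributions at time $k$. The test first forms an estimate $\hQ$.
\begin{itemize}
\item If some tuple in $\sP$ is within $\eta_n$ of $\hP(n-1)$, set $\tau_n=n-1$ and let $\hQ$ be such a tuple, chosen in advance for each value of $\hP(n-1)$.
\item Otherwise, set $\tau_n=n^2$ and $\hQ=\hP(n^2)$.
\end{itemize}
Each $\bP\in\sP$ then receives the score
\begin{equation}\label{eq:score}
J_n(\bP)=\begin{cases}
\KL{\hQ}{\bP}&\text{if }\tau_n=n-1,\\
\KL{\hQ^\fx}{\bP^\fx}&\text{if }\tau_n=n^2\text{ and }\norm{\hQ^\sq-\bP^\sq}\le\eta_n,\\
\infty&\text{otherwise.}
\end{cases}
\end{equation}
The decision rule is
\begin{equation}\label{eq:rule}
\hat\theta=1\quad\Longleftrightarrow\quad J_n(\bP_1)<e_1^*(\bP_1)\ \text{ for some }\bP_1\in\sP_1 .
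\end{equation}
This test is used for $n\ge n_0$, with $n_0$ as in the next lemma. For $n<n_0$, we stop at time $1$ and output $0$.

\subsection{Performance Analysis}
\subsubsection{Expected stopping time and scores}
All the probability estimates are in the following lemma, which involves neither $\lambda$ nor the decision rule.

\begin{lemma}\label{lem:score}
There is $n_0\ge2$ such that $\EE_{\bP}[\tau_n]\le n$ for all $n\ge n_0$ and $\bP\in\sP$. Moreover, for all $\bP\in\sP$ and $r\in\mathbb R$,
\begin{equation}\label{eq:tail}
\liminf_{n\to\infty}-\tfrac1n\log\PP_{\bP}\{J_n(\bP)\ge r\}\ge r .
\end{equation}
\end{lemma}

\begin{proof}
The empirical distribution of $N$ i.i.d.\ samples from $P\in\mathcal P(\mathcal X)$ takes at most $(N+1)^{|\mathcal X|}$ values, and each value $Q$ has probability at most $2^{-N\KL{Q}{P}}$ \cite[Theorems~11.1.1 and~11.1.4]{CT}. So, with $p_n=\prod_i(\alpha_in^2+2)^{|\mathcal X_i|}$, for all $k\le n^2$ and $t\in\mathbb R$,
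\[
\PP_{\bP}\Big\{\sum_iN_i(k)\KL{\hat P_i(k)}{P_i}\ge t\Big\}\le p_n2^{-t}.
\]
We apply this at $k=n-1$ and $k=n^2$. At both times $N_i(k)\ge\alpha_i(n-1)$ for all $i$, and $N_i(n^2)\ge\alpha_in^2$ for $i>\ell$. Pinsker's inequality \cite[Lemma~11.6.1]{CT} implies $\KL{Q}{P}\ge\norm{Q-P}^2$. With $a=\min_i\alpha_i$, we obtain
\begin{align}
\PP_{\bP}\{\norm{\hP(n-1)-\bP}>\eta_n\}&\le p_n2^{-a(n-1)/\sqrt n},\label{eq:b1}\\
\PP_{\bP}\{\norm{\hP(n^2)^\sq-\bP^\sq}>\eta_n\}&\le p_n2^{-an^{3/2}},\label{eq:b2}\\
\PP_{\bP}\{\KL{\hP(\tau_n)}{\bP}\ge t\}&\le2p_n2^{-(n-1)t}.\label{eq:b3}
\end{align}
The right side of \eqref{eq:b1} does not depend on $\bP$ and is at most $n^{-2}$ from some $n_0$ on. Since $\bP\in\sP$, it bounds $\PP_{\bP}\{\tau_n=n^2\}$. Thus $\EE_{\bP}[\tau_n]\le(n-1)+1$ for $n\ge n_0$.

Next, $\norm{\hQ-\hP(\tau_n)}\le\eta_n$ always holds. As $\bP$ has full support, $\KL{\cdot}{\bP}$ is uniformly continuous on $\sD$. Hence there are constants $\xi_n\to0$ such that, outside the event in \eqref{eq:b2},
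\[
J_n(\bP)\le\KL{\hQ}{\bP}\le\KL{\hP(\tau_n)}{\bP}+\xi_n .
\]
Therefore $\PP_{\bP}\{J_n(\bP)\ge r\}\le p_n2^{-an^{3/2}}+2p_n2^{-(n-1)(r-\xi_n)}$, which gives \eqref{eq:tail}.
\end{proof}

\subsubsection{Type-II error exponent}
By \eqref{eq:rule}, an error under $\bP_1$ implies $J_n(\bP_1)\ge e_1^*(\bP_1)$. Lemma~\ref{lem:score} gives $e_1(\bP_1)\ge e_1^*(\bP_1)$.

\subsubsection{Type-I error exponent}
Fix $\bP_0\in\sP_0$ and $r<\lambda(\bP_0)$. By Lemma~\ref{lem:score}, it suffices to show that for all large $n$, the output $1$ implies $J_n(\bP_0)\ge r$.

The difference
\[
\KL{\bQ^\fx}{\bR^\fx}-\KL{\bQ^\fx}{\bP_0^\fx}=\sum_{i\le\ell}\alpha_i\sum_xQ_i(x)\log\frac{P_{0,i}(x)}{R_i(x)}
\]
tends to $0$ as $\bR\to\bP_0$, uniformly in $\bQ$. So we can choose $\gamma>0$ such that, for all $\bQ\in\sD$ and all $\bR\in\sP_0$ with $\norm{\bR-\bP_0}\le\gamma$,
\begin{equation}\label{eq:slack}
\KL{\bQ^\fx}{\bR^\fx}\ge\lambda(\bP_0)-\gamma\quad\Longrightarrow\quad\KL{\bQ^\fx}{\bP_0^\fx}\ge r .
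\end{equation}
Let $\eta$ be given by the condition of the proposition for $\bP_0$ and $\gamma$, and take $n\ge n_0$ with $2\eta_n\le\eta$. Suppose the output is $1$, so that $J_n(\bP_1)<e_1^*(\bP_1)$ for some $\bP_1\in\sP_1$.

If $\tau_n=n-1$, then $\KL{\hQ}{\bP_1}<e_1^*(\bP_1)$, so by \eqref{eq:estar} the pair $(\hQ,\bP_0)$ is not critical for $\bP_1$. It satisfies (a), and therefore
\[
J_n(\bP_0)=\KL{\hQ}{\bP_0}\ge\lambda(\bP_0)>r .
\]

If $\tau_n=n^2$, we may assume $J_n(\bP_0)<\infty$. Both $\bP_0^\sq$ and $\bP_1^\sq$ are then within $\eta_n$ of $\hQ^\sq$, so $\norm{\bP_1^\sq-\bP_0^\sq}\le\eta$. Take $\bR$ as in \eqref{eq:perturb} and put $\bQ=(\hQ^\fx,\bP_1^\sq)$. Since $\KL{\bQ}{\bP_1}=J_n(\bP_1)<e_1^*(\bP_1)$, the pair $(\bQ,\bR)$ is not critical for $\bP_1$. It satisfies (b), and therefore
\[
\KL{\hQ^\fx}{\bR^\fx}=\KL{\bQ}{\bR}\ge\lambda(\bR)\ge\lambda(\bP_0)-\gamma .
\]
By \eqref{eq:slack}, $J_n(\bP_0)\ge r$.

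The tests are thus admissible, and Proposition~\ref{prop:converse} turns $e_1\ge e_1^*$ into equality. \hfill$\square$

\section{Discussion}\label{sec:discussion}
\subsection{Assumptions on $\lambda$ and on the Underlying Distributions}
Regularity of $\lambda$ is used only in the inequality $\lambda(\bR)\ge\lambda(\bP_0)-\gamma$ near a fixed null tuple. The behavior of $\lambda$ near the diagonal $P_0=P_1$ is therefore irrelevant. We do not claim that lower semicontinuity is necessary.

The proof never uses that $\Peps$ is closed or bounded away from the boundary of the simplex. Theorems~\ref{thm:full}--\ref{thm:semi2} hold, with the same proof, if $\Peps$ is replaced throughout by the set of all distributions with full support. For Theorem~\ref{thm:full}, this was noted in \cite{LW}.

\subsection{Comparison with Previous Work}
Inequality \eqref{eq:key} replaces all three parts of the converse in \cite[Section~V]{LW}. Data processing, Wald's identity, lower bounds on the probability of a type class, and the fixed-length theorem are no longer needed. Truncating at time $cn$ leaves an event of constant probability, so the weak law suffices. Truncating at time $n$, as in \cite{LW}, guarantees only probability $1/(n+1)$.

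For achievability, the saving comes from the direction of \eqref{eq:rule}. At time $n^2$, the test of \cite{LW} outputs $0$ when some null tuple fits the data. Its type-II exponent is then a limit of infima over null tuples that move with $n$. In the limit, $\sP_0$ is replaced by its closure and a strict inequality by a weak one. Both changes have to be undone, and a discontinuous $\lambda$ has to be regularized. This is the work of Lemmas~1, 4 and~5 and Propositions~3, 9 and~10 of \cite{LW}. With \eqref{eq:rule}, the only fact used about $e_1^*$ is that no critical pair lies below it. Of those steps, only the uniform continuity of the KL divergence remains.

The simplification is in the analysis. Rule \eqref{eq:rule} requires evaluating $e_1^*$, and we claim no computational advantage for it.

\subsection{Different Sequential Setups for Binary Classification}
When $X$ and $T_1$ are sequential and $T_0$ has fixed length, the matching condition of \cite{LW} fails, and the optimal exponent for general $\lambda$ is left open in \cite[Section~VII-E]{LW}.

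\begin{corollary}\label{cor:open}
Theorem~\ref{thm:full} holds unchanged, for every $\lambda:\Deps\to(0,\infty)$, when $X$ and $T_1$ are sequential and $T_0$ has fixed length.
\end{corollary}

\begin{proof}
The $X$ and $T_1$ coordinates are equal in every alternative tuple and distinct in every null tuple. So there are no critical pairs of kind (b), and $e_1^*=\eseq$. The condition of Proposition~\ref{prop:achievability} is vacuous by the \fullseq\ argument in Section~\ref{subsec:specialize}, which used only these two coordinates.
\end{proof}

Three setups remain. If only $T_0$ or only $T_1$ is sequential and $\lambda$ is lower semicontinuous, the verification in Section~\ref{subsec:specialize} works with $\bR=(P_0',P_0',P_1)$ or $\bR=(P_0,P_0,P_1')$, respectively. If only $X$ and $T_0$ are sequential, these two coordinates are equal throughout $\cl{\sP_0}$ and distinct throughout $\sP_1$, so part~1 of Proposition~\ref{prop:general} applies. Hence, for lower semicontinuous $\lambda$, \eqref{eq:estar} is the optimal exponent for all eight choices of the sequential sequences.

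\section{Conclusion}\label{sec:conclusion}
Both halves of the theorems of Li and Wang follow from the notion of a critical pair. Each critical pair forces an error through one change of measure. A test that outputs $1$ only when the data are closer to an alternative than every critical tuple meets the type-I constraint and attains the resulting bound. For general composite hypotheses with $0<\ell<s$, we leave open exactly when $e_1^*$ can be attained at all alternatives simultaneously.

\appendix[General Composite Hypothesis Testing]
Here we recover the general achievability results of \cite{LW} from Lemma~\ref{lem:score}. Let $\mathcal S(\bP_1)=\{\bQ\in\sD:\bQ^\sq=\bP_1^\sq\}$. When $\lambda$ has a continuous extension $\bar\lambda:\cl{\sP_0}\to[0,\infty)$, let
\[
\bar\Omega(\bP_1)=\{\bQ\in\mathcal S(\bP_1):\KL{\bQ}{\bR}\le\bar\lambda(\bR)\text{ for some }\bR\in\cl{\sP_0}\cap\mathcal S(\bP_1)\}.
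\]

\begin{proposition}\label{prop:general}
There is an admissible sequence of tests with the following properties for every $\bP_1\in\sP_1$.
\begin{enumerate}
\item If $\cl{\sP_0}\cap\mathcal S(\bP_1)=\emptyset$, then $e_1(\bP_1)=e_1^*(\bP_1)$.
\item If all tuples in $\cl{\sP_0}$ have full support and $\bar\lambda$ exists, then
\[
e_1(\bP_1)\ge\bar e_1(\bP_1):=\inf\{\KL{\bQ}{\bP_1}:\bQ\in\sP_0\cup\Gamma_0\cup\bar\Omega(\bP_1)\}.
\]
\item If the assumptions of part~2 hold and $\cl{\sP_0\cap\mathcal S(\bP_1)}=\cl{\sP_0}\cap\mathcal S(\bP_1)$, then $e_1(\bP_1)=e_1^*(\bP_1)$.
\end{enumerate}
\end{proposition}

Parts~2 and~3 are \cite[Propositions~2 and~3]{LW}. There $\bar\Omega(\bP_1)$ is defined through an infimum over $\bR$, which is attained by compactness. Since these statements involve closures, a passage to the limit is needed, and the one below follows \cite[Lemma~5]{LW}.

\begin{proof}
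Keep the stopping time and the scores of Section~\ref{sec:achievability}, but output $0$ exactly when $J_n(\bR)<\lambda(\bR)$ for some $\bR\in\sP_0$. These tests are admissible by Lemma~\ref{lem:score}. By Proposition~\ref{prop:converse}, only lower bounds on $e_1$ are needed.

\emph{Parts 1 and 2.} Fix $r<e_1^*(\bP_1)$ in part~1, and $r<\bar e_1(\bP_1)$ in part~2. By Lemma~\ref{lem:score}, it suffices to show that for large $n$, the output $0$ implies $J_n(\bP_1)\ge r$. If $\tau_n=n-1$, this holds because the output $0$ means $\hQ\in\sP_0\cup\Gamma_0$. If it fails with $\tau_n=n^2$ for infinitely many $n$, we obtain $\bQ_n\in\sD$ and $\bR_n\in\sP_0$ with
\[
\norm{\bQ_n^\sq-\bP_1^\sq}\le\eta_n,\quad\norm{\bQ_n^\sq-\bR_n^\sq}\le\eta_n,\quad
\KL{\bQ_n^\fx}{\bR_n^\fx}<\lambda(\bR_n),\quad\KL{\bQ_n^\fx}{\bP_1^\fx}<r .
\]
Along a subsequence, $\bQ_n\to\bQ\in\mathcal S(\bP_1)$ and $\bR_n\to\bR\in\cl{\sP_0}\cap\mathcal S(\bP_1)$. In part~1 this is already a contradiction. In part~2, continuity gives $\bQ\in\bar\Omega(\bP_1)$ and $\KL{\bQ}{\bP_1}\le r<\bar e_1(\bP_1)$, again a contradiction.

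\emph{Part 3.} Since $\KL{\cdot}{\bP_1}$ is continuous, it suffices to show $\bar\Omega(\bP_1)\subseteq\cl{\Omega(\bP_1)}$. Take $\bQ\in\bar\Omega(\bP_1)$ with a corresponding $\bR$, and choose $\bR_j\in\sP_0\cap\mathcal S(\bP_1)$ converging to $\bR$. If $\bar\lambda(\bR)=0$, then $\bQ=\bR$ is the limit of the tuples $\bR_j\in\Omega(\bP_1)$. Otherwise, put $\bQ_t=(1-t)\bQ+t\bR$ for $0<t<1$. Convexity gives
\[
\KL{\bQ_t}{\bR}\le(1-t)\bar\lambda(\bR)<\bar\lambda(\bR).
\]
Hence $(\bQ_t,\bR_j)$ is a critical pair of kind (b) for large $j$, so $\bQ_t\in\Omega(\bP_1)$. Let $t\to0$.
\end{proof}

When $\ell=0$, either $\bP_1\notin\cl{\sP_0}$ and part~1 applies, or $\bP_1\in\cl{\sP_0}$ and $e_1^*(\bP_1)=0$. This gives \cite[Corollaries~1 and~2]{LW} with no further assumption on $\sP_0$ or $\lambda$.

\end{document}
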